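\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\dimH}{\dim_{\mathrm H}}
\newcommand{\dimP}{\dim_{\mathrm P}}
\newcommand{\lbox}{\underline{\dim}_{\mathrm B}}
\newcommand{\ubox}{\overline{\dim}_{\mathrm B}}

\title{The exponent $9/7$ in the discretized sum-product problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A\subset[1,2]$ be a $(\delta,s)$-set with $0<s<2/3$. We prove that the
$\delta$-covering numbers of its sum set and product set satisfy
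$|A+A|_\delta\,|AA|_\delta\ge\delta^{-u(s)+o(1)}$, where
$u(s)=\min\{18s/7,(2+17s)/8\}$. This improves the exponent $5s/2$ of Ren and
Wang for every $s<2/3$, that is, throughout the range where the problem is open.
For $s\le14/25$ the resulting sum-product exponent is $9/7$. The best previous
exponents were $5/4$ at a prescribed scale, and $29/23$ (Cushman and O'Regan,
$s\le1/2$) when the scale is allowed to change. For differences and ratios we
obtain $13/10$ when $s\le 5/9$.
\end{abstract}

\section{Introduction}

Let $|X|_\delta$ be the least number of closed intervals of length $\delta$
(squares of side $\delta$, if $X\subset\R^2$) needed to cover $X$, and let $|X|$
be Lebesgue measure. A \emph{$(\delta,s,K)$-measure} is a Borel probability
measure $\mu$ on $[1,2]$ such that
\[
\mu(I)\le K|I|^s\qquad\text{for every interval $I$ with }|I|\ge\delta .
\]
Necessarily $K\ge1$. A \emph{$(\delta,s,K)$-set} is a Borel set
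$A\subset[1,2]$ with $\mu(A)=1$ for some such $\mu$. In informal statements we
omit $K$ when $K=\delta^{-o(1)}$. The discretized sum-product problem of Katz and
Tao \cite{KT} asks for which $c$ every $(\delta,s)$-set satisfies
\begin{equation}\label{eq:problem}
|A+A|_\delta+|AA|_\delta\ge\delta^{-s-c}.
\end{equation}

\subsection{Previous results}

Bourgain \cite{Bo} proved \eqref{eq:problem} for some $c=c(s)>0$. Guth, Katz and
Zahl \cite{GKZ} proved it for all $c<\frac{s(1-s)}{4(7+3s)}$. The best results
that we know of are the following.

\begin{itemize}
\item For $s\ge2/3$, Fu and Ren \cite{FR} obtained every $c<(1-s)/2$. This is
sharp; see \cite{MO}.

\item For $s\le2/3$, the Furstenberg set theorem of Ren and Wang \cite{RW}, which
builds on work of Orponen and Shmerkin \cite{OS}, combines with Elekes' argument
\cite{El} to give
\begin{equation}\label{eq:RW}
|A+A|_\delta\,|AA|_\delta\ge\delta^{-5s/2+o(1)} .
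\end{equation}
Thus every $c<s/4$ is admissible.

\item For $s\le1/2$, Cushman and O'Regan \cite{CO} proved that either
$|A+A|_\delta\ge\delta^{-29s/23+o(1)}$, or $|AA|_\rho\ge\rho^{-29s/23}$ at some
intermediate scale $\rho>\delta$. With $A-A$ in place of $A+A$ their exponent is
$33/26$. Earlier, Demeter and O'Regan \cite{DO} proved a result of this kind for
$A+A$ and $A/A$, with exponent $43/34$, for $s\le136/265$. Because of the change
of scale, these results do not improve \eqref{eq:RW}.
\end{itemize}
Under the much stronger hypothesis that $A$ is Ahlfors regular, Orponen and
Shmerkin \cite{OS2} obtain the exponent $3/2$ for $s\le1/2$. We make no
regularity assumption.

\subsection{New results}

For $0<s\le2/3$ put
\[
u(s)=\min\Big\{\frac{18s}7,\ \frac{2+17s}8\Big\},\qquad
v(s)=\min\Big\{\frac{13s}5,\ 2s+\frac13\Big\}.
\]
Thus $u(s)=18s/7$ for $s\le14/25$ and $v(s)=13s/5$ for $s\le5/9$. Both exceed
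$5s/2$ for every $s<2/3$.

\begin{theorem}\label{thm:main}
Let $0<s\le2/3$ and $\eps>0$. There are $\eta,\delta_0>0$ such that, for
$0<\delta<\delta_0$, every $(\delta,s,\delta^{-\eta})$-set $A$ satisfies
\[
|A+A|_\delta\,|AA|_\delta\ge\delta^{-u(s)+\eps}.
\]
More generally, if $\mu$ is a $(\delta,s,\delta^{-\eta})$-measure and
$V\subset[1,2]^2$ is a Borel set with $(\mu\times\mu)(V)\ge\delta^\eta$, then
\[
\big|\{a+b:(a,b)\in V\}\big|_\delta\ \big|\{ab:(a,b)\in V\}\big|_\delta
\ge\delta^{-u(s)+\eps}.
\]
The same holds with $a-b$ in place of $a+b$, or $a/b$ in place of $ab$, or both.
\end{theorem}

In the form of the main theorem of \cite{GKZ}, this reads as follows.

\begin{cor}\label{cor:GKZ}
Let $0<s\le2/3$. Let $A\subset[1,2]$ be a union of closed intervals of length
$\delta$, with $|A|=\delta^{1-s}$ and $|A\cap I|\le C|I|^s|A|$ for all intervals
$I$. Then
\[
|A+A|+|AA|\gtrsim C^{-O(1)}\delta^{-c}|A|
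\qquad\text{for every}\quad 0<c<\min\Big\{\frac{2s}7,\frac{2+s}{16}\Big\},
\]
with implicit constants depending only on $s$ and $c$.
\end{cor}

At $s=1/2$ the threshold for $c$ is $1/7$, compared with $1/136$ in \cite{GKZ}
and $1/8$ in \cite{RW}. The variable-scale result of \cite{CO} corresponds to
$3/23$.

\begin{theorem}\label{thm:diff}
Let $0<s\le2/3$ and $\eps>0$. There are $\eta,\delta_0>0$ such that, for
$0<\delta<\delta_0$, every $(\delta,s,\delta^{-\eta})$-set $A$ satisfies
$|A-A|_\delta\,|A/A|_\delta\ge\delta^{-v(s)+\eps}$.
\end{theorem}

\begin{cor}\label{cor:dim}
Let $A\subset\R$ be a bounded Borel set with $\dimH A\ge s$, where $0<s\le2/3$.
Then each of
\[
\lbox\big((A+A)\times AA\big),\qquad \dimH(A+A)+\dimP(AA),\qquad
\dimP(A+A)+\dimH(AA)
\]
is at least $u(s)$.
\end{cor}

Here $\dimH$, $\dimP$ and $\lbox$ are Hausdorff, packing and lower box dimension.
The best previous bound for the first quantity was $5s/2$; see the introduction
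of \cite{CO}. We do not claim that our exponents are sharp for any $s<2/3$.

\subsection{The method}

The only deep input is the two-ends Furstenberg estimate of Wang and Wu
\cite{WW}. As in \cite{CO}, we combine it with the third-moment method of Schoen
and Shkredov \cite{SS}. That method applies an incidence theorem to lines
parametrized by a sum set. In the discretized setting these lines must be
non-concentrated at all scales, which a bound on $|A+A|_\delta$ does not
guarantee. We handle this in three steps.

\begin{enumerate}
\item We parametrize lines by sums \emph{and} products. Then only the product of
their two concentration functions has to be controlled
(Section~\ref{sec:incidence}).

\item A bound for this product at a scale $\Delta\ge\delta$ is itself a robust
sum-product theorem at scale $\Delta$. So the theorem can be fed into its own
proof. An exponent $u$ yields the exponent $(18s+\min\{u,2-s\})/8$, and $u(s)$ is
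the fixed point (Sections~\ref{sec:split} and~\ref{sec:boot}).

\item The refinement of \cite{SS} by Rudnev and Stevens \cite{RS} also uses lines
parametrized by level sets of the difference function, and our iteration does not
control those. We prove an inequality (Lemma~\ref{lem:additive}) that avoids them
and retains most of the gain.
\end{enumerate}

\paragraph{Notation.}
Fix $0<s\le2/3$. We write $X\lesssim Y$ if $X\le CY$ with $C$ depending only on
fixed parameters, never on $\delta$ or on the sets and measures involved. We
write $X\lessapprox Y$ if $X\le C_\gamma\delta^{-\gamma}Y$ for every $\gamma>0$.
All partitions are into Borel sets. For $a\in[1,2]$ and $i=1,2$ put
\[
f_1(a)=a,\qquad f_2(a)=\log a,\qquad \phi_i(a)=\lfloor f_i(a)/\delta\rfloor .
\]
A \emph{weight} is a finitely supported function $\omega:\Z\to[0,\infty)$ with
$\sum_n\omega(n)\le1$. We write $\omega(S)=\sum_{n\in S}\omega(n)$ and
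\[
\check\omega(n)=\omega(-n),\qquad \omega^\circ=\omega*\check\omega,\qquad
E(\omega)=\|\omega^\circ\|_3^3,\qquad
W_\omega(r)=\sup_{x\in\R}\ \omega\{n:x\le\delta n\le x+r\}.
\]
Norms and convolutions refer to counting measure on $\Z$. Given $\mu$ and a Borel
set $A\subset[1,2]$, define the weight $\mu_i^A(n)=\mu\{a\in A:\phi_i(a)=n\}$.

\section{An incidence estimate}\label{sec:incidence}

We identify the line $y=mx+c$ with the point $(m,c)$.

\begin{theorem}[Wang--Wu {\cite[Theorem 1.5 and Corollary 1.6]{WW}}]\label{thm:WW}
Let $0<t<2$, $t^*=\min\{t,2-t\}$, $0<\gamma<1$, $C\ge1$ and $0<\Delta\le1$. Let
$\mathcal L\subset[-C,C]^2$ be a set of lines with at most $C(r/\Delta)^t$
members in each ball of radius $r\in[\Delta,1]$. For each $\ell\in\mathcal L$ let
$Y(\ell)\subset\ell\cap[-C,C]^2$ be a $\Delta$-separated set of at least $n$
points, such that
\begin{enumerate}
\item[(i)] each ball of radius $r\in[\Delta,1]$ contains at most
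$C(r/\Delta)^{t^*}$ points of $Y(\ell)$;
\item[(ii)] each ball of radius $\Delta^\gamma$ contains at most
$C\Delta^{\gamma^2}\#Y(\ell)$ points of $Y(\ell)$.
\end{enumerate}
Then
\begin{equation}\label{eq:WW}
\Big|\bigcup_{\ell\in\mathcal L}Y(\ell)\Big|_\Delta
\gtrsim_{t,\gamma,C}\ \Delta^{t/2+2\gamma}\,n^{3/2}\,\#\mathcal L .
\end{equation}
\end{theorem}

This is the counting form of the cited result. In the notation of \cite{WW}, the
shading consists of the $\Delta$-balls centred on $Y(\ell)$, its density is
$\lambda\sim n\Delta$, and $(\eps_1,\eps_2)=(\gamma,\gamma^2)$.

We need a small extension. Suppose that $\mathcal L$ is a family of lines,
possibly with repetitions, with at most $\Lambda(r/\Delta)^t$ members in each
ball of radius $r\in[\Delta,1]$, where $\Lambda\ge1$. Then \eqref{eq:WW} holds
with $\#\mathcal L/\Lambda$ in place of $\#\mathcal L$. To see this, take a
maximal subfamily $\mathcal L'$ having at most $(r/\Delta)^t$ members in each
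dyadic square of side $r\in[\Delta,1]$. Every omitted line lies in such a square
containing at least $\frac12(r/\Delta)^t$ members of $\mathcal L'$. Summing over
the maximal squares of this kind gives $\#\mathcal L\le3\Lambda\,\#\mathcal L'$.
Now apply the theorem to $\mathcal L'$, in which each line is repeated $O(1)$
times.

The next lemma is a variant of the estimates of Demeter and O'Regan \cite{DO} for
quasi-product and rectangular Katz--Tao sets. It rests on their observation that
product structure survives the two-ends reduction.

\begin{lemma}\label{lem:inc}
Let $2s\le t\le2-s$ and $k\ge1$. Let $A\subset[1,2]$ be $\delta$-separated, with
$\#(A\cap I)\le2(|I|/\delta)^s$ for all intervals with $|I|\ge\delta$. Let
$Z_1,Z_2\subset[-5,5]$ be finite, and let $n_i(r)$ be the largest number of
points of $Z_i$ in a closed interval of length $r$. Assume that
\[
n_1(r)\,n_2(r)\le k(r/\delta)^t\qquad(\delta\le r\le1).
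\]
For $\mathcal I\subset A\times Z_1\times Z_2$ put
$P=\{(a+z_1,ae^{z_2}):(a,z_1,z_2)\in\mathcal I\}$. Then
\[
\#\mathcal I\lessapprox k\,\delta^{-2t/3}\,|P|_\delta^{2/3}.
\]
\end{lemma}

\begin{proof}
Fix a small $\gamma>0$. For $z=(z_1,z_2)$ let $A_z=\{a:(a,z)\in\mathcal I\}$. If
$A_z$ is nonempty, choose a closed interval $J_z$ that maximizes
$|J|^{-\gamma}\#(A_z\cap J)$ among closed intervals whose length is a power of
$2$ in $[\delta,1]$. Put $A_z'=A_z\cap J_z$. Then
$\#A_z'\ge\delta^\gamma\#A_z$, and
\begin{equation}\label{eq:twoends}
\#(A_z'\cap I)\lesssim(|I|/|J_z|)^\gamma\,\#A_z'\qquad\text{whenever }|I|\ge\delta .
\end{equation}
By pigeonholing there are numbers $\rho,n$ and a set $Z\subset Z_1\times Z_2$
such that $|J_z|=\rho$ and $n\le\#A_z'<2n$ for all $z\in Z$, and
\begin{equation}\label{eq:pigeon}
n\,\#Z\gtrapprox\delta^\gamma\,\#\mathcal I .
\end{equation}

For $z\in Z$, the set $Y_z=\{(a+z_1,ae^{z_2}):a\in A_z'\}\subset P$ has diameter
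$O(\rho)$ and lies on the line
\[
\ell_z:\quad y=e^{z_2}(x-z_1).
\]
Assign each $z\in Z$ to one square $Q$ of the $\rho$-grid that meets $Y_z$, and
let $Z_Q$ be the set of $z$ assigned to $Q$. Fix $Q$, map it to the unit square
by a translation and a dilation, and put $\Delta=\delta/\rho$. For $z\in Z_Q$ the
rescaled lines have bounded slopes and intercepts, and the rescaled sets $Y_z$
are bounded and $\Delta$-separated. They satisfy (i) because $s\le t^*$, and (ii)
by \eqref{eq:twoends}.

We now count rescaled lines in a ball of radius $r\in[\Delta,1]$. Suppose the
ball contains the line of some $z^0\in Z_Q$. Fix $(x_0,y_0)\in Y_{z^0}\cap Q$,
and note that $y_0\sim1$. If the ball also contains the line of $z$, then
comparing slopes, and heights above $x_0$, gives
\[
|z_2-z_2^0|\lesssim r,\qquad z_1=x_0-y_0e^{-z_2}+O(r\rho).
\]
The map $z_2\mapsto x_0-y_0e^{-z_2}$ is bi-Lipschitz on $[-5,5]$. So each
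coordinate of $z$ is confined to an interval of length $O(r)$, and determines the
other coordinate up to $O(r\rho)$. Since $r\rho\ge\delta$, the number of such $z$
is at most a constant times
\[
\min\{n_1(r)n_2(r\rho),\,n_2(r)n_1(r\rho)\}
\le\big(n_1(r)n_2(r)\,n_1(r\rho)n_2(r\rho)\big)^{1/2}
\le k\rho^{-t/2}(r/\Delta)^t .
\]
The extension of Theorem~\ref{thm:WW}, with $\Lambda\sim k\rho^{-t/2}$, gives
\[
\Big|\bigcup_{z\in Z_Q}Y_z\Big|_\delta
\gtrsim k^{-1}\rho^{t/2}\Delta^{t/2+2\gamma}n^{3/2}\,\#Z_Q
\ge k^{-1}\delta^{t/2+2\gamma}n^{3/2}\,\#Z_Q .
\]
The union on the left lies in the $O(\rho)$-neighbourhood of $Q$, and these
neighbourhoods have bounded overlap. Sum over $Q$, and use \eqref{eq:pigeon} and
$\#Z\lesssim n_1(1)n_2(1)\le k\delta^{-t}$. This gives
\[
|P|_\delta\gtrsim k^{-1}\delta^{t/2+2\gamma}\frac{(n\,\#Z)^{3/2}}{(\#Z)^{1/2}}
\gtrapprox k^{-3/2}\delta^{t+4\gamma}(\#\mathcal I)^{3/2}.
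\]
Since $\gamma$ is arbitrary, the lemma follows.
\end{proof}

\begin{prop}\label{prop:weighted}
Let $2s\le t\le2-s$ and $K'\ge1$, and let $\mu$ be a $(\delta,s,K)$-measure. Let
$\omega_1,\omega_2$ be weights supported in $[-5/\delta,5/\delta]$ such that
\[
W_{\omega_1}(r)\,W_{\omega_2}(r)\le K'r^t\qquad(\delta\le r\le1).
\]
For $F:\Z\to[0,\infty)$ put $T_iF(a)=\sum_n\omega_i(n)F(n+\phi_i(a))$. Then
\[
\int T_1F_1\cdot T_2F_2\,d\mu
\lessapprox KK'\delta^{s+t/3}\|F_1\|_{3/2}\|F_2\|_{3/2}.
\]
\end{prop}

\begin{proof}
The integrand is constant on the level sets of $(\phi_1,\phi_2)$. Each level set
of $\phi_1$ is an interval of length at most $\delta$ and contains at most two of
them. Move the mass of each level set of $(\phi_1,\phi_2)$ to one of its points,
and split the resulting measure into $O(1)$ parts. We may thus replace $\mu$ by a
measure with $\delta$-separated support such that $\mu(I)\lesssim K|I|^s$ for
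$|I|\ge\delta$.

The integral is now a sum of $O(\delta^{-3})$ terms
\[
\mu(\{a\})\,\omega_1(n_1)\,\omega_2(n_2)\,F_1(n_1+\phi_1(a))\,F_2(n_2+\phi_2(a)).
\]
The product of the suprema of the five factors is
$O(KK'\delta^{s+t}\|F_1\|_{3/2}\|F_2\|_{3/2})$. Hence we may discard all terms in
which some factor is less than $\delta^3$ times its supremum. Decompose the five
functions into dyadic level sets. At the cost of a factor $O(\log^5(1/\delta))$,
we may assume that $\mu$ gives the same mass $w$ to each point of a nonempty set
$A$, that $\omega_i(n)=w_i1_{Z_i}(\delta n)$ with
$\emptyset\ne Z_i\subset\delta\Z\cap[-5,5]$, and that $F_i=1_{P_i}$.

There is an integer $1\le p\lesssim K\delta^s/w$ such that
$\#(A\cap I)\le p(|I|/\delta)^s$ for $|I|\ge\delta$. Taking every $p$th point in
increasing order splits $A$ into $p$ sets, each satisfying the hypothesis of
Lemma~\ref{lem:inc}. The sets $Z_1,Z_2$ satisfy its hypothesis with
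$k=K'\delta^t/(w_1w_2)\ge1$. For each of the $p$ sets, let $\mathcal I$ consist
of the triples $(a,\delta n_1,\delta n_2)$ that give a nonzero term. The
associated set $P$ has $|P|_\delta\lesssim\#P_1\,\#P_2$. So the integral is
\[
\lessapprox p\,w\,w_1w_2\,k\,\delta^{-2t/3}(\#P_1\,\#P_2)^{2/3}
\lesssim KK'\delta^{s+t/3}\|F_1\|_{3/2}\|F_2\|_{3/2}.\qedhere
\]
\end{proof}

\section{Separating addition from multiplication}\label{sec:split}

A measure may be additively structured on one part of its support and
multiplicatively structured on another. So Proposition~\ref{prop:weighted} bounds
a product of two norms only after the support is partitioned. The next lemma is
an analogue of Shakan's decomposition for finite sets \cite{Sh}. We prove it by
the variational argument familiar from Lozanovskii's factorization theorem.

\begin{lemma}\label{lem:split}
Under the hypotheses of Proposition~\ref{prop:weighted}, there is a partition of
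$[1,2]$ into $O(\log(1/\delta))$ cells such that each cell $A$ satisfies
\[
\|\mu_1^A*\omega_1\|_3\,\|\mu_2^A*\omega_2\|_3\lessapprox KK'\delta^{s+t/3}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal H_i=\{T_iF:F\ge0,\ \|F\|_{3/2}\le1\}$. This is a compact convex set
in a finite-dimensional space, and its members take values in $[0,1]$. By duality
and by Proposition~\ref{prop:weighted},
\[
\|\mu_i^A*\omega_i\|_3=\sup_{h\in\mathcal H_i}\int_Ah\,d\mu,\qquad
\Theta:=\sup_{h_1\in\mathcal H_1,\,h_2\in\mathcal H_2}\int h_1h_2\,d\mu
\lessapprox KK'\delta^{s+t/3}.
\]
Choose $h_*\in\mathcal H_1$ maximizing $\int\log(\delta^2+h_*)\,d\mu$.
Differentiating along the segment from $h_*$ to any $h_1\in\mathcal H_1$ gives
\[
\int\frac{h_1}{\delta^2+h_*}\,d\mu\le\int\frac{h_*}{\delta^2+h_*}\,d\mu\le1 .
\]
Take as cells the sets $A=\{\lambda\le\delta^2+h_*<2\lambda\}$ for
$\lambda=\delta^2,2\delta^2,4\delta^2,\dots$. Only $O(\log(1/\delta))$ of them
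are nonempty. For such a cell and any $h_1\in\mathcal H_1$, $h_2\in\mathcal H_2$,
\[
\int_Ah_1\,d\mu\le2\lambda,\qquad
\int_Ah_2\,d\mu\le\frac1\lambda\int(\delta^2+h_*)h_2\,d\mu
\le\frac{\delta^2+\Theta}{\lambda}.
\]
Multiply these bounds and note that $\delta^2\le\delta^{s+t/3}$.
\end{proof}

We now put this in the form needed for the iteration. In the applications,
$\sigma_1$ and $\sigma_2$ are distributions of sums and of products.

\begin{lemma}\label{lem:prepare}
Let $u\ge2s$ and $t=\min\{u,2-s\}$. Let $m$ be a positive integer, $\kappa=1/m$
and $\Delta_j=\delta^{j\kappa}$. Let $\mu$ be a
$(\delta,s,\delta^{-\kappa})$-measure and let $\sigma_1,\sigma_2$ be weights
supported in $[-5/\delta,5/\delta]$. Let $M_{i,j}>0$ satisfy
$M_{1,j}M_{2,j}\ge\Delta_j^{-u+\kappa}$ for $1\le j\le m$. Then there are sets
$S_{i,j}\subset\R$, sets $G_i\subset\Z$, and a partition of $[1,2]$ into
$O(\log^2(1/\delta))$ cells, with the following properties.
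\begin{enumerate}
\item[(a)] $S_{i,j}$ is a union of at most $M_{i,j}$ closed intervals of length
$\Delta_j$.
\item[(b)] If $n\in\Z\setminus G_i$, then
$[\delta n-2\delta,\delta n+2\delta]\subset S_{i,j}$ for some $j$.
\item[(c)] With $\omega_i=\sigma_i1_{G_i}$, every Borel subset $A$ of a cell
satisfies
\begin{align}
E(\mu_1^A)\,E(\mu_2^A)&\lessapprox\delta^{5s-9\kappa},\label{eq:E}\\
\|\omega_1*\check\mu_1^A\|_3^3\ \|\omega_2*\check\mu_2^A\|_3^3
&\lessapprox\delta^{3s+t-12\kappa}.\label{eq:H}
\end{align}
\end{enumerate}
\end{lemma}

\begin{proof}
Call a half-open interval $I$ of the $\Delta_j$-grid \emph{$(i,j)$-heavy} if
$\sigma_i\{n:\delta n\in I\}>5/M_{i,j}$. There are at most $M_{i,j}/5$ such
intervals. Let $S_{i,j}$ be the union of their closed
$2\Delta_j$-neighbourhoods. Let $G_i$ be the set of $n$ such that $\delta n$ lies
in no $(i,j)$-heavy interval, for any $j$. Then (a) and (b) hold.

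By construction $W_{\omega_i}(\Delta_j)\le10/M_{i,j}$. Hence
$W_{\omega_1}(\Delta_j)W_{\omega_2}(\Delta_j)\le100\,\delta^{-\kappa}\Delta_j^t$,
and this bound is trivially true for $j=0$ as well. Each $r\in[\delta,1]$
satisfies $r\le\Delta_j\le\delta^{-\kappa}r$ for some $0\le j\le m$. As $t\le2$,
\[
W_{\omega_1}(r)W_{\omega_2}(r)\le100\,\delta^{-3\kappa}r^t\qquad(\delta\le r\le1).
\]
Since $s\le2/3$, we have $2s\le t\le2-s$. Lemma~\ref{lem:split}, applied to
$\check\omega_1,\check\omega_2$, gives a partition whose cells satisfy
\eqref{eq:H}.

Next let $\mu_i=\mu_i^{[1,2]}$. Then $W_{\mu_i}(r)\le4\delta^{-\kappa}r^s$ for
$r\ge\delta$. Apply Lemma~\ref{lem:split} to $\check\mu_1,\check\mu_2$, with
exponent $2s$ in place of $t$ and with $K'=16\delta^{-2\kappa}$. Since
$\check\mu_i^A\le\check\mu_i$, the cells of this second partition satisfy
\eqref{eq:E}. Both estimates pass to subsets of $A$, so we may take the common
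refinement of the two partitions.
\end{proof}

\section{An additive inequality}

The next lemma concerns only weights on $\Z$. Steps 2 and 3 of its proof follow
Schoen and Shkredov \cite{SS}. The gain over their argument comes from the way
the variables are grouped in Step 4.

\begin{lemma}\label{lem:additive}
Let $\alpha,\beta$ be weights, $\sigma=\alpha*\beta$, and $\lambda>0$. Let
$S,G\subset\Z$ satisfy
\[
\#S\le M,\qquad\sigma(S)\ge\lambda,\qquad\sigma(\Z\setminus G)\le\lambda^2/16 .
\]
Put $H=\|(\sigma1_G)*\check\alpha\|_3^3$. Then
\[
\lambda^{20}\le2^{34}\,M^8\,E(\alpha)^{5/3}E(\beta)^{4/3}H .
\]
\end{lemma}

\begin{proof}
\emph{Step 1: popular sums.}
Let $S_0=\{x\in S\cap G:\sigma(x)\ge\lambda/(4M)\}$. Since $\lambda\le1$, we have
$\sigma(S_0)\ge\lambda/2$. For $x,a\in\Z$, put $\chi(x,a)=1$ if $x\in S_0$ and
\[
\sum_{e+b=x}\alpha(e)\beta(b)1_G(a+b)\ge\tfrac12\sigma(x),
\]
and put $\chi(x,a)=0$ otherwise. Directly from the definitions,
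\begin{equation}\label{eq:chi}
\chi(x,a)\le\frac{8M}\lambda\sum_{e+b=x}\alpha(e)\beta(b)1_G(a+b),\qquad
\chi(x,a)\le\frac{4M}\lambda\,\sigma(x)1_G(x).
\end{equation}
If $x\in S_0$ and $\chi(x,a)=0$, then
$\sigma(x)\le2\sum_{e+b=x}\alpha(e)\beta(b)1_{\Z\setminus G}(a+b)$. Multiplying
by $\alpha(a)$ and summing, we get
\begin{equation}\label{eq:bad}
\sum_{x\in S_0}\sum_a\sigma(x)\alpha(a)\big(1-\chi(x,a)\big)
\le2\sigma(\Z\setminus G)\le\lambda^2/8 .
\end{equation}

\emph{Step 2: a lower bound.}
Define
\[
U(c,y)=\sum_{a+b=y}\alpha(a)\beta(b)\chi(c+b,a),\qquad
\Sigma=\sum_{c,y}\alpha(c)\,U(c,y)^2 .
\]
By \eqref{eq:bad} and Cauchy--Schwarz,
\begin{align*}
\sum_c\sum_{y\in S_0}\alpha(c)U(c,y)
&\ge\sum_{a,b,c}\alpha(a)\beta(b)\alpha(c)1_{S_0}(a+b)1_{S_0}(c+b)-\frac{\lambda^2}8\\
&=\sum_b\beta(b)\Big(\sum_a\alpha(a)1_{S_0}(a+b)\Big)^2-\frac{\lambda^2}8
\ \ge\ \sigma(S_0)^2-\frac{\lambda^2}8\ \ge\ \frac{\lambda^2}8 .
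\end{align*}
As $\#S_0\le M$, another application of Cauchy--Schwarz gives
\begin{equation}\label{eq:lower}
\Sigma\ge\frac{\lambda^4}{64M}.
\end{equation}

\emph{Step 3: third moments.}
Expand $U(c,y)^2$ as a sum over $a+b=a'+b'=y$, and substitute $x=c+b$ and
$x'=c+b'$. This gives $\Sigma=\sum_{x,x'}\tau(x,x')R(x,x')$, where
\begin{align*}
\tau(x,x')&=\sum_c\alpha(c)\beta(x-c)\beta(x'-c),\\
R(x,x')&=\sum_{a,a':\ x+a=x'+a'}\alpha(a)\alpha(a')\chi(x,a)\chi(x',a').
\end{align*}
By H\"older's inequality,
\begin{equation}\label{eq:tau}
\sum_{x,x'}\tau(x,x')^2=\sum_{c,c'}\alpha(c)\alpha(c')\beta^\circ(c-c')^2
=\sum_d\alpha^\circ(d)\beta^\circ(d)^2\le E(\alpha)^{1/3}E(\beta)^{2/3}.
\end{equation}

\emph{Step 4: regrouping.}
We have $R(x,x')\le\alpha^\circ(x-x')$, and $\alpha^\circ$ is even. Therefore
\[
\sum_{x,x'}R(x,x')^2\le
\sum_{x+a=x'+a'}\alpha(a)\alpha(a')\,\alpha^\circ(a-a')\,\chi(x,a)\chi(x',a').
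\]
Apply the first bound in \eqref{eq:chi} to $\chi(x,a)$ and the second to
$\chi(x',a')$. The constraint becomes $e+b+a=x'+a'$, which we write as
\[
a+b-a'=x'-e .
\]
For $j=0,1,2$ define
\[
p_j(w)=\sum_{a+b-a'=w}\alpha(a)\beta(b)\alpha(a')\,1_G(a+b)\,\alpha^\circ(a-a')^j .
\]
Then $p_0=(\sigma1_G)*\check\alpha$, so we also have
$p_0(w)=\sum_{x'-e=w}\sigma(x')1_G(x')\alpha(e)$. Hence
\[
\sum_{x,x'}R(x,x')^2\le\frac{32M^2}{\lambda^2}\sum_wp_1(w)p_0(w).
\]
By Cauchy--Schwarz, $p_1\le(p_0p_2)^{1/2}$ pointwise. Also
$\sum_wp_2(w)\le\sum_{a,a'}\alpha(a)\alpha(a')\alpha^\circ(a-a')^2=E(\alpha)$.
Therefore
\begin{equation}\label{eq:R}
\sum_{x,x'}R(x,x')^2\le\frac{32M^2}{\lambda^2}\sum_wp_0(w)^{3/2}p_2(w)^{1/2}
\le\frac{32M^2}{\lambda^2}H^{1/2}E(\alpha)^{1/2}.
\end{equation}
Since $\Sigma^2\le\sum\tau^2\sum R^2$, the estimates \eqref{eq:lower},
\eqref{eq:tau} and \eqref{eq:R} give
$\lambda^{10}\le2^{17}M^4E(\alpha)^{5/6}E(\beta)^{2/3}H^{1/2}$. Squaring finishes
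the proof.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:boot}

Fix signs $\theta_1,\theta_2\in\{1,-1\}$ and put
\[
g_i(a,b)=f_i(a)+\theta_if_i(b),\qquad\psi_i(a,b)=\phi_i(a)+\theta_i\phi_i(b).
\]
Then $|g_i-\delta\psi_i|\le2\delta$. A \emph{rectangle} is a product of two Borel
subsets of $[1,2]$. The statement that we iterate is the following.

\begin{defn}
We say that $\mathbf P(u)$ holds if for every $\eps>0$ there are
$\eta,L,\delta_0>0$ with the following property. Let $0<\delta<\delta_0$ and let
$\mu$ be a $(\delta,s,\delta^{-\eta})$-measure. Then $[1,2]^2$ can be partitioned
into at most $\log^L(1/\delta)$ rectangles, and to each rectangle $\mathcal R$
one can assign $M_1,M_2>0$ with $M_1M_2\ge\delta^{-u+\eps}$, such that
\begin{equation}\label{eq:P}
(\mu\times\mu)\big(\mathcal R\cap g_i^{-1}(S)\big)\le\delta^\eta
\end{equation}
whenever $i\in\{1,2\}$ and $S$ is a union of at most $M_i$ closed intervals of
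length $\delta$.
\end{defn}

One may always decrease $\eta$, and \eqref{eq:P} passes to subrectangles.

The statement $\mathbf P(2s)$ holds with the trivial partition,
$M_1=M_2=\delta^{-s+\eps/2}$ and $\eta=\eps/5$. Indeed, for fixed $b$ the set of
$a$ for which $g_i(a,b)$ lies in a given interval of length $\delta$ is contained
in an interval of length $2\delta$. So the left side of \eqref{eq:P} is at most
$2\delta^{\eps/2-\eta}$, which is at most $\delta^\eta$ for small $\delta$.

\begin{prop}\label{prop:step}
Let $u\ge2s$, $t=\min\{u,2-s\}$ and $u'=(18s+t)/8$. Then $\mathbf P(u)$ implies
$\mathbf P(u')$.
\end{prop}

\begin{proof}
Given $\eps>0$, choose a positive integer $m$ with $\kappa=1/m\le\eps/6$. Let
$\eta_0\le1$ and $L_0$ be the constants given by $\mathbf P(u)$ with $\kappa$ in
place of $\eps$. Put $\eta=\kappa\eta_0/10$ and $\Delta_j=\delta^{j\kappa}$, so
that
\[
\Delta_j^{\eta_0}\le\delta^{10\eta}\qquad(1\le j\le m).
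\]
Let $\delta$ be small and let $\mu$ be a $(\delta,s,\delta^{-\eta})$-measure.

\emph{The partition.}
For $1\le j\le m$, $\mu$ is a $(\Delta_j,s,\Delta_j^{-\eta_0})$-measure. Apply
$\mathbf P(u)$ at each of these scales and take the common refinement of the $m$
partitions. It consists of at most $\log^{mL_0}(1/\delta)$ rectangles. Fix one of
them, $\mathcal R_0$. It inherits numbers $M_{i,j}$ with
$M_{1,j}M_{2,j}\ge\Delta_j^{-u+\kappa}$. Apply Lemma~\ref{lem:prepare} to these
numbers and to the weights
\[
\sigma_i(n)=(\mu\times\mu)\big(\mathcal R_0\cap\psi_i^{-1}(n)\big).
\]
By (b), (a), and \eqref{eq:P} at the scales $\Delta_j$,
\begin{equation}\label{eq:exception}
\sigma_i(\Z\setminus G_i)
\le\sum_{j=1}^m(\mu\times\mu)\big(\mathcal R_0\cap g_i^{-1}(S_{i,j})\big)
\le m\delta^{10\eta}\le\delta^{2\eta}/16 .
\end{equation}
Subdivide both sides of $\mathcal R_0$ by the partition from
Lemma~\ref{lem:prepare}. Doing this for every $\mathcal R_0$ gives a partition of
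$[1,2]^2$ into at most $\log^{mL_0+5}(1/\delta)$ rectangles.

\emph{The estimate.}
Let $\mathcal R=A\times B\subset\mathcal R_0$ be one of these rectangles. If
$(\mu\times\mu)(\mathcal R)\le\delta^\eta$, then \eqref{eq:P} holds for any
$M_1,M_2$. Otherwise, for $i=1,2$, let $N_i$ be the least number of closed
intervals of length $\delta$ whose union violates \eqref{eq:P}. It suffices to
prove
\begin{equation}\label{eq:goal}
N_1N_2>\delta^{-u'+\eps},
\end{equation}
since we can then take $M_i$ slightly smaller than $N_i$.

Let $\alpha_i=\mu_i^A$ and $\beta_i(n)=\mu_i^B(\theta_in)$, so that
$E(\beta_i)=E(\mu_i^B)$. The weight $\alpha_i*\beta_i$ is the image of
$(\mu\times\mu)|_{\mathcal R}$ under $\psi_i$. It is therefore bounded pointwise
by $\sigma_i$, and it gives mass at least $\delta^\eta$ to some set of at most
$6N_i$ integers. By \eqref{eq:exception}, Lemma~\ref{lem:additive} applies with
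$\lambda=\delta^\eta$ and $G=G_i$. It gives
\[
\delta^{20\eta}\lesssim
N_i^8\,E(\mu_i^A)^{5/3}E(\mu_i^B)^{4/3}\,\|\omega_i*\check\mu_i^A\|_3^3
\qquad(i=1,2).
\]
Multiply these two inequalities. Using \eqref{eq:E} for $A$ and for $B$, and
\eqref{eq:H} for $A$, we obtain
\[
\delta^{40\eta}\lessapprox(N_1N_2)^8\,\delta^{3(5s-9\kappa)}\,\delta^{3s+t-12\kappa}
=(N_1N_2)^8\,\delta^{8u'-39\kappa}.
\]
Since $40\eta\le4\kappa$, this gives $N_1N_2\gtrapprox\delta^{-u'+43\kappa/8}$.
As $43\kappa/8<\eps$, \eqref{eq:goal} holds for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The map $u\mapsto(18s+\min\{u,2-s\})/8$ is a contraction of $[2s,\infty)$. Its
fixed point is $18s/7$ if $s\le14/25$, and $(2+17s)/8$ otherwise; in both cases
it equals $u(s)$. Starting from $\mathbf P(2s)$, Proposition~\ref{prop:step}
gives $\mathbf P(u)$ for a sequence of $u$ tending to $u(s)$. Since $\eps$ is
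arbitrary in the definition, $\mathbf P(u(s))$ holds.

Let $\eta_1$ be the constant given by $\mathbf P(u(s))$ for $\eps/2$, and put
$\eta=\eta_1/2$. If $(\mu\times\mu)(V)\ge\delta^\eta$ and $\delta$ is small, then
some rectangle $\mathcal R$ of the partition has
$(\mu\times\mu)(\mathcal R\cap V)>\delta^{\eta_1}$. By \eqref{eq:P},
$|g_i(V)|_\delta>M_i$ for $i=1,2$. Thus
$|g_1(V)|_\delta|g_2(V)|_\delta\ge\delta^{-u(s)+\eps/2}$. The exponential
function is bi-Lipschitz on bounded intervals, so the four choices of signs give
the four assertions about $V$. The assertion about $A$ is the case $V=A\times A$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GKZ}]
The stated range is $0<c<u(s)/2-s$. Let $\eta,\delta_0$ be given by
Theorem~\ref{thm:main} for $\eps=u(s)-2s-2c$. Suppose that $\delta<\delta_0$ and
$C\le\delta^{-\eta}$. Then normalized Lebesgue measure on $A$ is a
$(\delta,s,\delta^{-\eta})$-measure, so one of $A+A$ and $AA$ has covering number
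at least $\delta^{-s-c}$. Both sets are unions of intervals of length at least
$\delta$. So one of them has measure $\gtrsim\delta^{1-s-c}=\delta^{-c}|A|$.

If $\delta\ge\delta_0$ or $C>\delta^{-\eta}$, then
$C^{-c/\eta}\delta^{-c}\lesssim1$ (note that $C\ge1$), and the trivial bound
$|A+A|\ge|A|$ suffices.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
The function $u$ is continuous, and the three quantities are monotone in $A$ and
invariant under nonzero dilations. After decreasing $s$ slightly, Frostman's
lemma lets us assume that $A\subset[1,2]$ is the support of a probability measure
$\mu$ with $\mu(I)\lesssim|I|^s$ for all intervals $I$. The bound for the lower
box dimension is then immediate from Theorem~\ref{thm:main}.

Let $\pi,\pi'$ be the maps $a+b$ and $ab$, in either order. Suppose that
$\dimH\pi(A\times A)<p$ and $\dimP\pi'(A\times A)<q$. Then $\pi'(A\times A)$ is
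covered by countably many closed sets of upper box dimension less than $q$. By
Baire's theorem there is a nonempty relatively open set $V_0\subset A\times A$
with $\ubox\,\pi'(V_0)<q$. It has positive $(\mu\times\mu)$-measure.

Cover $\pi(A\times A)$ by arbitrarily short dyadic intervals $I$ with
$\sum|I|^p\le1$, and pigeonhole on their length. We obtain arbitrarily small
$\delta$ and Borel sets $V\subset V_0$ with
$(\mu\times\mu)(V)\gtrsim_{V_0}\log^{-2}(1/\delta)$ and
$|\pi(V)|_\delta\le\delta^{-p}$. Also $|\pi'(V)|_\delta\le\delta^{-q}$ for small
$\delta$. Theorem~\ref{thm:main} now gives $p+q\ge u(s)$.
\end{proof}

\section{Proof of Theorem \ref{thm:diff}}

For differences we can use the identity $(x-z)-(y-z)=x-y$, as in \cite{SS}. This
requires triples whose differences are non-concentrated at all the scales
$\Delta_j$ at once. We find them by Ramsey's theorem.

\begin{defn}
We say that $\mathbf Q(v)$ holds if for every $\eps>0$ there are an integer
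$q\ge3$ and $\eta,L,\delta_0>0$ with the following property. Let
$0<\delta<\delta_0$ and let $\mu$ be a $(\delta,s,\delta^{-\eta})$-measure. Then
$[1,2]$ can be partitioned into at most $\log^L(1/\delta)$ cells, and to each
cell $A$ one can assign $M_1,M_2>0$ with $M_1M_2\ge\delta^{-v+\eps}$, such that
\begin{equation}\label{eq:Q}
\mu^{\otimes q}\big\{(a_1,\dots,a_q)\in A^q:
f_i(a_k)-f_i(a_l)\in S\text{ for all }k<l\big\}\le\delta^\eta
\end{equation}
whenever $i\in\{1,2\}$ and $S$ is a union of at most $M_i$ closed intervals of
length $\delta$.
\end{defn}

The statement $\mathbf Q(2s)$ holds for the same reason as $\mathbf P(2s)$.

\begin{prop}\label{prop:stepQ}
Let $v\ge2s$, $t=\min\{v,2-s\}$ and $v'=(13s+t)/6$. Then $\mathbf Q(v)$ implies
$\mathbf Q(v')$.
\end{prop}

\begin{proof}
Choose $\kappa=1/m\le\eps/6$. Let $q_0$ and $\eta_0\le1$ be given by
$\mathbf Q(v)$ with $\kappa$ in place of $\eps$, and put $\eta=\kappa\eta_0/10$.
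By Ramsey's theorem there is $q$ such that every colouring of the pairs in
$\{1,\dots,q\}$ with $m+1$ colours has a monochromatic set of size $q_0$.

Let $\mu$ be a $(\delta,s,\delta^{-\eta})$-measure. Apply $\mathbf Q(v)$ at the
scales $\Delta_j=\delta^{j\kappa}$, $1\le j\le m$, and take the common refinement
of the partitions. For each resulting cell $A_0$, apply Lemma~\ref{lem:prepare}
with $u=v$, the inherited numbers $M_{i,j}$, and $\sigma_i=(\mu_i^{A_0})^\circ$.
Subdivide $A_0$ by the partition it provides. The total number of cells is at
most a fixed power of $\log(1/\delta)$.

Let $A\subset A_0$ be one of the final cells. We may assume that
$\mu(A)^q>\delta^\eta$. Let $N_i$ be the least number of closed intervals of
length $\delta$ whose union violates \eqref{eq:Q}. As before, it suffices to show
that $N_1N_2>\delta^{-v'+\eps}$.

Fix $i$ and write $\alpha=\mu_i^A$. There is a set $D$ of at most $6N_i$ integers
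such that the tuples in $A^q$ with $\phi_i(a_k)-\phi_i(a_l)\in D$ for all $k<l$
have measure greater than $\delta^\eta$. For such a tuple, colour the pair $k<l$
by the least $j$ with $f_i(a_k)-f_i(a_l)\in S_{i,j}$, and by $0$ if there is no
such $j$. By Lemma~\ref{lem:prepare}(b), a pair of colour $0$ has
$\phi_i(a_k)-\phi_i(a_l)\in G_i$. We discard two kinds of tuples.
\begin{itemize}
\item Those with a monochromatic set of size $q_0$ in some colour $j\ge1$. By
\eqref{eq:Q} at scale $\Delta_j$, they have measure $O(\delta^{10\eta})$.
\item Those with $\alpha^\circ(\phi_i(a_k)-\phi_i(a_l))<\delta^{2\eta}/N_i$ for
some $k<l$. Since $\#D\le6N_i$, they have measure $O(\delta^{2\eta})$.
\end{itemize}
The remaining tuples have measure at least $\delta^\eta/2$, and each contains a
triangle of colour $0$. Put
$D_0=\{d\in D\cap G_i:\alpha^\circ(d)\ge\delta^{2\eta}/N_i\}$. Pigeonholing on
the position of the triangle gives
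\[
\delta^\eta\lesssim\sum_{\substack{d,d'\in D_0\\ d-d'\in D_0}}\tau(d,d'),
\qquad\text{where }\tau(d,d')=\sum_z\alpha(z+d)\alpha(z+d')\alpha(z).
\]
We have $\sum_{d,d'}\tau(d,d')^2=E(\alpha)$. On $D_0$ we have
$\omega_i=\sigma_i\ge\alpha^\circ\ge\delta^{2\eta}/N_i$. By Cauchy--Schwarz,
\[
\delta^{2\eta}\lesssim E(\alpha)\,(N_i\delta^{-2\eta})^3
\sum_{d,d'}\omega_i(d)\omega_i(d')\alpha^\circ(d-d')
=E(\alpha)\,(N_i\delta^{-2\eta})^3\,\|\omega_i*\check\alpha\|_2^2 .
\]
Every weight $h$ satisfies $\|h\|_2^4\le\|h\|_1\|h\|_3^3\le\|h\|_3^3$. Hence
\[
\delta^{16\eta}\lesssim N_i^6\,E(\mu_i^A)^2\,\|\omega_i*\check\mu_i^A\|_3^3 .
\]
Multiplying over $i=1,2$ and using \eqref{eq:E} and \eqref{eq:H}, we get
$\delta^{32\eta}\lessapprox(N_1N_2)^6\delta^{6v'-30\kappa}$. Thus
$N_1N_2\gtrapprox\delta^{-v'+34\kappa/6}$, which suffices because
$34\kappa/6<\eps$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diff}]
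The map $v\mapsto(13s+\min\{v,2-s\})/6$ is a contraction of $[2s,\infty)$ with
fixed point $v(s)$. So $\mathbf Q(v(s))$ holds. Apply it, with $\eps/2$, to a
$(\delta,s,\delta^{-\eta})$-measure $\mu$ with $\mu(A)=1$. Some cell has measure
at least $\log^{-L}(1/\delta)$, which exceeds $\delta^{\eta/q}$ for small
$\delta$. For this cell, \eqref{eq:Q} forces $|f_i(A)-f_i(A)|_\delta>M_i$ for
$i=1,2$. Hence $|A-A|_\delta|A/A|_\delta\gtrsim\delta^{-v(s)+\eps/2}$, and the
theorem follows.
\end{proof}

\end{document}
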